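# The Neumann problem for complex Hessian equations and other concave equations without rotational symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Robin and Neumann problems for the complex $k$-Hessian and Hessian quotient equations, for every $k$ and in every dimension. This follows from an existence theorem for concave homogeneous elliptic operators whose ellipticity degenerates at most polynomially. No symmetry of the operator is assumed. The proof uses the Ma–Qiu barrier on a boundary layer whose width depends on the unknown Hessian bound. This is made possible by a new global $C^{1,\alpha}$ estimate, valid for every $\alpha<1$ and independent of the ellipticity.

## 1. Introduction

Throughout, $\Omega$ is a smooth bounded domain with outer unit normal $\nu$. We write $\kappa_0$ for the minimum over $\partial\Omega$ of all real principal curvatures, so that $\kappa_0>0$ means uniform convexity. Let $\sigma_k$ be the $k$-th elementary symmetric function, $\sigma_0=1$, and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

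### Previous results

Lions, Trudinger and Urbas [LTU] solved the Neumann problem for the real Monge–Ampère equation in uniformly convex domains. Ma and Qiu [MQ] solved the Robin problem for the real $k$-Hessian equation in such domains. Their method was extended to the pure Neumann condition [QX], to real Hessian quotients [CZ], and to some equations in sums of eigenvalues [D]. Guan and Xiang [GX] treat symmetric functions of the eigenvalues of the real Hessian under structural hypotheses. Jiang and Trudinger [JT] treat augmented Hessian equations under additional conditions on the augmenting matrix or the boundary operator. For the real $k$-Hessian equation, their theory covers strictly $(k-1)$-convex domains when the Robin coefficient is large enough. Lyu [Ly] recently weakened the smoothness assumptions in [MQ] and gave counterexamples on nonconvex domains.

Much less is known in $\mathbb C^n$, although the Dirichlet problem for complex Hessian equations was solved in [Li2].

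- S.-Y. Li [Li1] treated the complex Monge–Ampère equation, the case $k=n$, in 1994.
- Chen, Chen and Xiang [CCX] studied $\sigma_k=\sum_{l<k}\alpha_l\sigma_l$ in strictly convex domains. They reduced the $C^2$ estimate to a boundary bound for $u_{\nu\nu}$, and proved that bound for $k=n$. They also report partial results of Chen and Wei on complex Hessian quotients.
- Chen, Ma and Wei [CMW] treated the complex special Lagrangian equation with supercritical phase.
- Dong and Wei [DW] treated $\sigma_k(\Delta u\,I-\partial\bar\partial u)$ for $k<n$, where the ellipticity ratio is bounded.

To my knowledge, the problem for the complex $k$-Hessian equation with $2\le k\le n-1$ has remained open, even for uniformly convex domains.

### Results

A function on a domain in $\mathbb C^n$ is *$k$-admissible* if the eigenvalues of $(u_{i\bar j})$ lie in $\Gamma_k$. A domain is *strictly $(k-1)$-pseudoconvex* if the eigenvalues of its Levi form lie in $\Gamma_{k-1}$. This includes all strictly pseudoconvex domains.

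**Theorem 1.** *Let $0\le l<k\le n$ and let $\Omega\subset\mathbb C^n$ be strictly $(k-1)$-pseudoconvex. Let $0<f\in C^\infty(\overline\Omega)$ and $\varphi\in C^\infty(\partial\Omega)$. If $a>0$ and $a+2\kappa_0>0$, then*
$$\frac{\sigma_k}{\sigma_l}(u_{i\bar j})=f\ \text{ in }\Omega,\qquad u_\nu+au=\varphi\ \text{ on }\partial\Omega$$
*has a unique $k$-admissible solution $u\in C^\infty(\overline\Omega)$.*

*If $\Omega$ is uniformly convex, there is also a unique constant $\lambda$ for which the equation has a $k$-admissible solution $u\in C^\infty(\overline\Omega)$ with $u_\nu=\varphi+\lambda$. This solution is unique up to an additive constant.*

We prove a more general theorem. Let $\Gamma$ be an open convex cone of real symmetric $N\times N$ matrices containing the positive definite ones. We assume:

**(F1)** $F\in C^\infty(\Gamma)\cap C(\overline\Gamma)$ is concave, homogeneous of degree one, positive in $\Gamma$ and zero on $\partial\Gamma$. The matrix $F^{ij}=\partial F/\partial X_{ij}$ is positive definite in $\Gamma$.

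**(F2)** There are $c,m>0$ such that $(F^{ij}(X))\ge c\,(F(X)/|X|)^m\operatorname{tr}(F^{ij}(X))\,I$ for all $X\in\Gamma$.

If $F$ is semialgebraic, (F2) follows from (F1). Indeed, the maximum of $\operatorname{tr}(F^{ij})/\lambda_{\min}(F^{ij})$ on the compact set $\{F=1,\ |X|\le t\}\subset\Gamma$ is a finite semialgebraic function of $t$. It therefore grows at most polynomially [BCR, §2.6], and homogeneity gives (F2).

Call $u$ *admissible* if $D^2u\in\Gamma$ on $\overline\Omega$. Call $\Omega$ *strictly $\Gamma$-convex* if it has a smooth admissible defining function $\rho$, with $\rho<0$ in $\Omega$ and $D\rho=\nu$ on $\partial\Omega$.

For this it suffices that $\mathrm{II}+t\,\nu\otimes\nu\in\Gamma$ on $\partial\Omega$ for large $t$, where $\mathrm{II}$ is the second fundamental form. To see this, let $d$ be the distance to $\partial\Omega$, and glue $-d+td^2$ near the boundary to $\varepsilon|x|^2-\delta$ by a regularized maximum. In particular, uniformly convex domains are strictly $\Gamma$-convex for every $\Gamma$.

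Consider the problem
$$F(D^2u)=f\ \text{ in }\Omega,\qquad u_\nu+au=\varphi\ \text{ on }\partial\Omega. \tag{1}$$

**Theorem 2.** *Assume (F1) and (F2). Let $\Omega$ be strictly $\Gamma$-convex, $f\in C^\infty(\overline\Omega)$ and $\varphi\in C^\infty(\partial\Omega)$.*

*(i) If $f>0$, $a>0$ and $a+2\kappa_0>0$, then (1) has a unique admissible solution in $C^\infty(\overline\Omega)$.*

*(ii) If $f>0$ and $\kappa_0>0$, there is a unique $\lambda\in\mathbb R$ for which $F(D^2u)=f$, $u_\nu=\varphi+\lambda$ has an admissible solution in $C^\infty(\overline\Omega)$. The solution is unique up to a constant.*

*(iii) If in (i) we assume only $f\ge0$, then (1) has a unique viscosity solution in $C^1(\overline\Omega)$. It belongs to $C^{1,\alpha}(\overline\Omega)$ for every $\alpha<1$.*

Theorem 1 is the case where $F$ is $(\sigma_k/\sigma_l)^{1/(k-l)}$, evaluated on the Hermitian part of a real symmetric $2n\times2n$ matrix. Here (F1) follows from the classical properties of $\sigma_k/\sigma_l$ on $\Gamma_k$ [CNS, T], and $F$ is semialgebraic. The condition $\mathrm{II}+t\,\nu\otimes\nu\in\Gamma$ is strict $(k-1)$-pseudoconvexity.

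Theorem 2 applies in the same way to the quaternionic Monge–Ampère, Hessian and Hessian quotient equations. It also applies to every $\sigma_k$ of the $p$-fold sums of the eigenvalues of a real, complex or quaternionic Hessian. For orthogonally invariant operators it overlaps with the real results cited above.

The constant $2$ in the condition $a+2\kappa_0>0$ cannot be replaced by a smaller constant independent of $k$.

**Theorem 3.** *Let $k\ge3$, $n\ge2k-1$, $a>0$ and $0<b<2-2/k$. There are a strictly $(k-1)$-pseudoconvex domain in $\mathbb C^n$ with $a+b\kappa_0>0$, and smooth data $f>0$ and $\varphi$, for which $\sigma_k(u_{i\bar j})=f$, $u_\nu+au=\varphi$ has no $k$-admissible solution in $C^2(\overline\Omega)$.*

### Method

Put $s=-\rho$ and $w=Du\cdot D\rho+au-\varphi$, so that $w=0$ on $\partial\Omega$. The key idea of Ma and Qiu is to bound $|w|$ by a multiple of $s/(1+s/\delta)$. The slope of this barrier depends on the unknown Hessian bound $M$, but is small enough to be absorbed.

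The obstacle is the term $F^{ij}u_{il}\rho_{lj}$ in the equation for $w$. Ma and Qiu control it by diagonalizing $F^{ij}$ and $D^2u$ together and using inequalities for $\sigma_k$. In the complex case this term contains the derivatives $u_{z_iz_l}$, which do not occur in the equation.

We take $\delta\sim M^{-m-1}$ instead, so that the concavity of the barrier alone dominates this term. We then need $|w|\le Cs^\gamma$, with $\gamma$ close to $1$ and $C$ independent of $M$. We obtain this by iterating two implications:
$$u\in C^{1,\alpha}\ \Rightarrow\ |w|\le Cs^{(1+\alpha)/2},\qquad\qquad |w|\le Cs^\gamma\ \Rightarrow\ u\in C^{1,\gamma/(2-\gamma)}.$$
The second implication is the main new step.

## 2. Preliminaries

In Sections 2–5, $u\in C^\infty(\overline\Omega)$ is an admissible solution of (1), unless stated otherwise. We extend $\rho,f,\varphi$ smoothly to $\mathbb R^N$. Fix $\bar a$ and $\theta\in(0,1]$ with
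$$0<a\le\bar a,\qquad a+\beta\kappa_0\ge\theta\quad\text{for all }\beta\in[1,2].$$
Constants $C,c>0$ depend only on $F,\Omega,\rho,\bar a,\theta,\|f\|_{C^2}$ and $\|\varphi\|_{C^3}$. Neither (F2) nor $\min f$ is used before Section 5.

**The linearized operator.** Concavity and homogeneity give $F(X+Y)\ge F(X)+F(Y)$ on $\overline\Gamma$, and
$$F^{ij}(X)Y_{ij}\ge F(Y)\qquad(X\in\Gamma,\ Y\in\overline\Gamma), \tag{2}$$
with equality for $Y=X$. In particular,
$$F^{ij}(I)\,u_{ij}\ge0. \tag{3}$$
Let $\mathcal F=\operatorname{tr}F^{ij}(D^2u)$, so that $\mathcal F\ge F(I)$ by (2). Put
$$L^{ij}=F^{ij}(D^2u)/\mathcal F,\qquad L=L^{ij}\partial_{ij},\qquad |\xi|_L^2=L^{ij}\xi_i\xi_j,\qquad \mathcal E=L^{ij}u_{il}u_{jl}.$$
Then $\operatorname{tr}L^{ij}=1$, $Lu=f/\mathcal F$ and $Lu_l=f_l/\mathcal F$. Choose $c_0>0$ with $D^2\rho-c_0I\in\Gamma$ on $\overline\Omega$. We obtain
$$|Lu|+|L(Du)|\le C,\qquad L\rho\ge c_0. \tag{4}$$

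**Comparison.** We call $u\in C^1(\overline\Omega)$ a *viscosity solution* of (1) if it satisfies the boundary condition pointwise, and the following hold for every $C^2$ function $\phi$ touching $u$ at an interior point:

- if $\phi$ touches from above, then $D^2\phi\in\overline\Gamma$ and $F(D^2\phi)\ge f$ there;
- if $\phi$ touches from below and $D^2\phi\in\Gamma$, then $F(D^2\phi)\le f$ there.

Admissible $C^2$ solutions are viscosity solutions. The next lemma needs no condition on $\kappa_0$.

**Lemma 4.** *Let $u$ be a viscosity solution of (1). Let $v\in C^2(\overline\Omega)$ be an admissible solution with the same $a$ and with data $\tilde f,\tilde\varphi$. Then*
$$a|u-v|\le\|\varphi-\tilde\varphi\|_\infty+C\|f-\tilde f\|_\infty.$$

*Proof.* Take any $b$ with $b\min F(D^2\rho)>\|f-\tilde f\|_\infty$. By superadditivity of $F$, the function $u-v-b\rho$ has no interior minimum, and $u-v+b\rho$ has no interior maximum. At a boundary minimum of the first, $\varphi-\tilde\varphi-a(u-v)-b\le0$. At a boundary maximum of the second, $\varphi-\tilde\varphi-a(u-v)+b\ge0$. Hence $a|u-v|\le\|\varphi-\tilde\varphi\|_\infty+b+ab|\rho|$. ∎

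Taking $v=\rho$ gives $|au|\le C$.

**Boundary identities.** Define
$$\Phi=\varphi-au,\qquad w=Du\cdot D\rho-\Phi,\qquad E=|Du|^2-2\Phi w,$$
$$V=D\varphi-(aI+D^2\rho)(Du-wD\rho).$$
On $\partial\Omega$ we have $w=0$ and $u_\nu=\Phi$, so $w_\nu\nu=Dw=D^2u\,\nu-V$. Therefore
$$D^2u\,\nu=V+w_\nu\nu,\qquad \partial_\nu(Du-wD\rho)=V,\qquad E_\nu=2Du\cdot V\qquad\text{on }\partial\Omega. \tag{5}$$

**Lemma 5.** $|Du|\le C$.

*Proof.* Let $H=\max|Du|$, and assume that $H$ is large. By (4), $|Dw|_L+|Lw|\le C(\sqrt{\mathcal E}+H)$. Since $|\Phi|+|L\Phi|\le C$, this gives
$$LE\ge2\mathcal E-C(\sqrt{\mathcal E}+H)(1+|D\Phi|_L). \tag{6}$$
Let $P=E+B\Phi^2+\varepsilon H^2\rho$; a similar quadratic term is used in [CCX], following [Li1]. By Young's inequality,
$$LP\ge\tfrac12c_0\varepsilon H^2+(2B-C_\varepsilon)|D\Phi|_L^2-C_\varepsilon-CB.$$
Fix $\varepsilon\le\theta/2$ with $\varepsilon\max_{\overline\Omega}|\rho|\le1/4$, and take $B=C_\varepsilon$. For large $H$ we have $LP>0$, so $P$ attains its maximum at some $x_0\in\partial\Omega$. Comparing with a point where $|Du|=H$ gives $|Du(x_0)|^2\ge H^2/2$.

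On $\partial\Omega$, both $u_\nu$ and $\Phi_\nu$ are bounded, and so $Du\cdot V\le-(a+\kappa_0)|Du|^2+CH$. By (5),
$$0\le P_\nu(x_0)\le-\theta H^2+\varepsilon H^2+CH.$$
Thus $H\le C$. ∎

From now on $w,V,E$ are bounded. By (4)–(6),
$$|Dw|_L+|Lw|+|DV|_L+|LV|\le C(1+\sqrt{\mathcal E}),\qquad LE\ge\mathcal E-C\qquad\text{in }\Omega, \tag{7}$$
$$|V_\nu|+|E_\nu|\le C\qquad\text{on }\partial\Omega. \tag{8}$$

**A geometric inequality.** Let $p\in\partial\Omega$, $q\in\overline\Omega$ and $r=|p-q|$. Recall that $s=-\rho$. Taylor's formula gives
$$(p-q)\cdot\nu(p)=s(q)+\tfrac12D^2\rho(p)(p-q,p-q)+O(r^3).$$
The normal component of $p-q$ is thus $O(s(q)+r^2)$, and $D^2\rho(p)\ge\kappa_0$ on tangent vectors. So the right side is at least $s(q)+\frac12\kappa_0r^2-Cr(s(q)+r^2)$. For $r\le c$ and $1\le\beta\le2$ it follows that
$$\tfrac a2r^2+\beta\,(p-q)\cdot\nu(p)\ge\tfrac\theta4\,\big(s(q)+r^2\big). \tag{9}$$

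## 3. The two-point estimate

**Proposition 6.** *Let $1<\beta<2$ and $K\ge1$, and suppose that $|w|\le Ks^{2-2/\beta}$ in $\Omega$. Then*
$$u(y)-u(x)-Du(x)\cdot(y-x)\le CK|y-x|^\beta\qquad\text{for all }x,y\in\overline\Omega,$$
*where $C$ is independent of $\beta$ and $K$.*

We double the variables, in the spirit of [IL], in the auxiliary function of [LTU]. We also introduce a multiplier $t$ for $w$. Maximizing over $t$ cancels the double normal derivative.

*Proof.* For any $r>0$, considering $s\le r^\beta$ and $s\ge r^\beta$ separately gives
$$|w|\le Kr^{\beta-2}(s+r^\beta). \tag{10}$$
For $x\ne y$ in $\overline\Omega$, write
$$h=y-x,\qquad r=|h|,\qquad \eta=h\cdot D\rho(x),\qquad R=u(y)-u(x)-Du(x)\cdot h.$$
Fix $C_0$ such that
$$|h\cdot D\rho(p)-s(x)+s(y)|\le C_0r^2\qquad\text{for }p=x\text{ and }p=y. \tag{11}$$
Put $t_0=1+\bar a+5C_0$. Fix $0<\varepsilon\le\theta/8$ with $\varepsilon\max_{\overline\Omega}|D\rho|^2\le c_0/2$. For $|t|\le t_0$, set
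$$\zeta=\eta-tr^\beta,\qquad \psi=\exp\big(-\varepsilon\rho(x)-\tfrac a2\eta\big),$$
$$S=R-\eta\,V(x)\cdot h+r^\beta\big(t\,w(x)+E(x)\big)-Kr^{\beta-2}\zeta^2.$$
Note that $|\zeta|\le Cr$ and $c\le\psi\le C$. Hence $|S-R|\le CKr^\beta$. It therefore suffices to prove that
$$A:=\sup_{x\ne y,\ |t|\le t_0}\frac{S}{r^\beta\psi}\le CK.$$

Suppose that $\Lambda=A/K$ is large. Below, $o(X)$ denotes a scalar bounded in absolute value by $C\Lambda^{-1}X$.

Since $u\in C^2(\overline\Omega)$ and $\beta<2$, we have $\limsup_{r\to0}S/(r^\beta\psi)\le C$. So $A$ is finite and is attained at some $(x,y,t)$ with $x\ne y$. At this point
$$T=S-Ar^\beta\psi$$
attains its maximum value $0$. Lemma 5 gives $S\le Cr$, so $r^{\beta-1}\le C/A$. Hence $r\le C/A=o(1)$.

Put $\Theta=A\psi r^{\beta-2}$. At the maximum point,
$$Kr^{\beta-2}=o(\Theta),\qquad R=(1+o(1))\,\Theta r^2. \tag{12}$$

**Step 1: one of $x,y$ lies on $\partial\Omega$.**

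Suppose both are interior points. Keep $h$ and $t$ fixed, and apply $L$ in the variable $x$. By (2),
$$LR\ge\frac{f(y)-f(x)-Df(x)\cdot h}{\mathcal F(x)}\ge-Cr^2.$$
The first and second $x$-derivatives of $\eta$ are $O(r)$. Using (7), we find
$$|L(\eta\,V\cdot h)|\le Cr^2(1+\sqrt{\mathcal E}),\qquad |L\zeta^2|\le Cr^2,\qquad L(tw+E)\ge\mathcal E-C(1+\sqrt{\mathcal E}).$$
Also,
$$L\psi\le\psi\big(-\varepsilon c_0+\varepsilon^2|D\rho|^2+Cr\big)\le-c.$$
Thus $LT\ge r^\beta(cA-CK)>0$, which is impossible at an interior maximum.

**Step 2: first derivatives.**

From now on, $V$ and $E$ are evaluated at $x$. We have
$$\partial_tT=r^\beta J,\qquad\text{where }J=w(x)+2Kr^{\beta-2}\zeta.$$
With $x$ and $t$ fixed,
$$D_yT=Du(y)-Du(x)-\eta V-\Big(V\cdot h+2Kr^{\beta-2}\zeta-\tfrac a2\Theta r^2\Big)D\rho(x)-Qh, \tag{13}$$
where
$$Q=\beta\Theta+r^{\beta-2}\Big[-\beta\big(tw(x)+E\big)+(\beta-2)K\frac{\zeta^2}{r^2}-2\beta Ktr^{\beta-2}\zeta\Big]=(\beta+o(1))\,\Theta.$$

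Let $\omega=s(x)+s(y)+r^2$. By (11), both $\eta$ and $h\cdot D\rho(y)$ are $O(\omega)$. Since $|D\rho|^2=1+O(s)$,
$$D\rho(x)\cdot D\rho(y)=\tfrac12\big(|D\rho(x)|^2+|D\rho(y)|^2-|D\rho(x)-D\rho(y)|^2\big)=1+O(\omega).$$
The definitions of $w$ and $V$ give
$$\begin{aligned}(Du(y)-Du(x))\cdot D\rho(y)&=w(y)-w(x)+\Phi(y)-\Phi(x)-Du(x)\cdot(D\rho(y)-D\rho(x))\\&=w(y)-w(x)-aR+V\cdot h+O\big(r|w(x)|+r^2\big).\end{aligned}$$
By (10), $r|w(x)|\le Kr^{\beta-2}\omega$. Take the inner product of (13) with $D\rho(y)$ and use (12). The terms $V\cdot h$ cancel up to $O(\omega)$, and we obtain
$$D_yT\cdot D\rho(y)=w(y)-J-\Theta\Big[\tfrac a2r^2+\beta\,h\cdot D\rho(y)+o(\omega)\Big]. \tag{14}$$

**Step 3: $y\notin\partial\Omega$.**

Suppose that $y\in\partial\Omega$. We claim that $J\ge0$. Otherwise maximality in $t$ forces $t=-t_0$. Then (11) gives
$$\zeta=\eta+t_0r^\beta\ge s(x)+r^\beta,$$
and (10) gives $J>0$, a contradiction.

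Now $w(y)=0$ and $J\ge0$. By (9) with $p=y$ and $q=x$, the right side of (14) is negative. But at a maximum with $y\in\partial\Omega$, the left side is nonnegative.

Hence $y\in\Omega$ and $x\in\partial\Omega$. In particular, $D_yT=0$ and $w(x)=s(x)=0$.

**Step 4: $\zeta=0$.**

Since $w(x)=0$, the value $t$ minimizes $|\eta-tr^\beta|$ on $[-t_0,t_0]$. By (11), $\eta\le C_0r^2\le t_0r^\beta$. So if $\zeta\ne0$, then $\eta<-t_0r^\beta$, $\zeta<0$ and $J<0$. In that case (11) gives
$$s(y)\ge(t_0-C_0)r^\beta=(1+\bar a+4C_0)\,r^\beta.$$
Consequently $\omega\le2s(y)$, and
$$\tfrac a2r^2+\beta\,h\cdot D\rho(y)\le-s(y)+\big(\tfrac{\bar a}2+2C_0\big)r^2\le-\tfrac12s(y).$$
Moreover, (10) gives $|w(y)|\le2Kr^{\beta-2}s(y)=o(\Theta s(y))$. So the right side of (14) is positive. This contradicts $D_yT=0$.

**Step 5: moving both points inward.**

Let $\nu=\nu(x)$. By Step 4, $tr^\beta=\eta=h\cdot\nu$. Since $y$ is interior, we may translate both points in the direction $-\nu$. Thus $\partial_\nu T\ge0$, where the derivative is taken in $x$ with $h$ and $t$ fixed. By (5) and (8),
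$$\partial_\nu R=(Du(y)-Du(x))\cdot\nu-V\cdot h-\eta\,w_\nu,$$
$$r^\beta\partial_\nu(tw+E)=\eta\,w_\nu+O(r^\beta),$$
$$\partial_\nu(\eta\,V\cdot h)=O(r^2),\qquad\partial_\nu\zeta^2=0,\qquad-Ar^\beta\partial_\nu\psi=(\varepsilon+O(r))\,\Theta r^2.$$
The two terms containing $w_\nu$ cancel. Hence
$$0\le(Du(y)-Du(x))\cdot\nu-V\cdot h+(\varepsilon+o(1))\,\Theta r^2.$$
On the other hand, $D_yT\cdot\nu=0$. By (13), and then (9) with $p=x$ and $q=y$,
$$(Du(y)-Du(x))\cdot\nu-V\cdot h=-\Theta\Big[\tfrac a2r^2-\beta\eta+o(\omega)\Big]\le-\big(\tfrac\theta4+o(1)\big)\,\Theta\,\omega.$$
Since $\varepsilon\le\theta/8$ and $r^2\le\omega$, these two inequalities are incompatible for large $\Lambda$. Therefore $\Lambda\le C$. ∎

## 4. The $C^{1,\alpha}$ estimate

We first turn the one-sided bound of Proposition 6 into a Hölder bound for $Du$.

**Lemma 7.** *Let $0<\alpha<1$. Suppose that $u(y)-u(x)-Du(x)\cdot(y-x)\le A|y-x|^{1+\alpha}$ for all $x,y\in\overline\Omega$. Then $[Du]_{C^\alpha(\overline\Omega)}\le C_\alpha A$.*

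*Proof.* By (3), we may assume after a fixed linear change of variables that $u$ is subharmonic.

First let $r=|x-y|$ satisfy $B=B_{3r}(x)\subset\Omega$. Subtract an affine function so that $u(x)=0$ and $Du(x)=0$. Then $u\le CAr^{1+\alpha}$ on $B$, and the mean of $u$ over $B$ is nonnegative. So the mean of $|u|$ over $B$ is at most $CAr^{1+\alpha}$.

Suppose that $p=Du(y)\ne0$. The hypothesis at $y$ gives
$$u(\xi)\le p\cdot(\xi-y)+CAr^{1+\alpha}\qquad(\xi\in B).$$
Averaging over $B_r(y-rp/|p|)\subset B$ yields $|p|\le CAr^\alpha$. This is the desired estimate for such pairs $x,y$.

Now let $x,y$ be close to a boundary point with inner normal $e$. For small $t>0$, the points $x+te$ and $y+te$ have distance at least $t/2$ from $\partial\Omega$. Summing the interior estimate along a geometric sequence gives $|Du(x+te)-Du(x)|\le C_\alpha At^\alpha$, and likewise for $y$. Take $t=6|x-y|$ and apply the interior estimate to $x+te$ and $y+te$.

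This covers all sufficiently close pairs. The other pairs are joined by chains of bounded length. ∎

The next barrier uses the square of a gradient difference, a device familiar from the Dirichlet problem [CKNS, ITW].

**Lemma 8.** *Let $0\le\alpha<1$, and suppose that $|Du(x)-Du(y)|\le A|x-y|^\alpha$ on $\overline\Omega$. Then $|w|\le C_{\alpha,A}\,s^{(1+\alpha)/2}$.*

*Proof.* Fix $x_0\in\Omega$, and put $s_0=s(x_0)$ and $\tau=s_0^{(1-\alpha)/2}\le C$. Let
$$P=\pm w+\tau|Du-Du(x_0)|^2+\frac B\tau\Big(\rho-\frac{c_0}4|x-x_0|^2\Big).$$
By (4) and (7),
$$LP\ge2\tau\mathcal E-C(1+\sqrt{\mathcal E})+\frac{Bc_0}{2\tau}>0$$
for a large constant $B$ independent of $\tau$. At a boundary point with $|x-x_0|=t\sqrt{s_0}$,
$$P\le s_0^{(1+\alpha)/2}\big(A^2t^{2\alpha}-\tfrac14Bc_0t^2\big)\le C_{\alpha,A}\,s_0^{(1+\alpha)/2}.$$
Since $P(x_0)=\pm w(x_0)-Bs_0^{(1+\alpha)/2}$, the maximum principle gives the claim. ∎

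**Proposition 9.** *For all $\alpha,\gamma\in(0,1)$,*
$$[Du]_{C^\alpha(\overline\Omega)}\le C_\alpha,\qquad |w|\le C_\gamma s^\gamma.$$

*Proof.* Suppose that the hypothesis of Lemma 8 holds with exponent $\alpha$. Then Proposition 6 applies with $2-2/\beta=(1+\alpha)/2$, that is, with $\beta=4/(3-\alpha)$. By Lemma 7, the hypothesis of Lemma 8 holds with the new exponent
$$\beta-1=\frac{1+\alpha}{3-\alpha}.$$
Lemma 5 lets us start at $\alpha_0=0$. After $j$ steps we reach $\alpha_j=j/(j+2)$, which tends to $1$. The bound for $w$ follows from Lemma 8. ∎

## 5. The second derivative estimate

In this section, constants also depend on $\min f>0$.

**Proposition 10.** *If (F2) holds, then $|D^2u|\le C$ on $\overline\Omega$.*

*Proof.* Let $M=1+\max|D^2u|$. By (F2) and (7),
$$(L^{ij})\ge c_1M^{-m}I,\qquad |Lw|\le C_1M.$$
Put $\gamma=1-\frac1{2(m+1)}$. By Proposition 9, $|w|\le K_0s^\gamma$ with $1\le K_0\le C$.

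Choose $c_2\in(0,1)$ so small that $c_1/(8c_2)>C_1$ and $|Ds|\ge\frac12$ on $\{0\le s\le c_2\}$. Set
$$\delta=c_2M^{-m-1},\qquad b=K_0\delta^{\gamma-1}.$$
Then $1\le b\le C\sqrt M$, and $|w|\le bs$ wherever $s\ge\delta$.

On the layer $\{0<s<\delta\}$ we use the Ma–Qiu barrier
$$G(s)=\frac{2bs}{1+s/\delta}.$$
Here $G'>0$ and $G''\le-b/(2\delta)$. Since $Ls<0$,
$$LG=G'Ls+G''|Ds|_L^2\le-\frac{c_1M^{-m}}{8\delta}<-C_1M.$$
We have $|w|\le G$ on $\{s=0\}$ and on $\{s=\delta\}$. The maximum principle gives $|w|\le G$ in the layer. Therefore
$$|w|\le2bs\le C\sqrt M\,s\qquad\text{on }\overline\Omega.$$

Since $s$ is bounded, Proposition 6 now applies for every $\beta\in(1,2)$ with the same $K=C\sqrt M$. Letting $\beta\uparrow2$ gives
$$u(y)-u(x)-Du(x)\cdot(y-x)\le C\sqrt M\,|y-x|^2.$$
Thus $D^2u\le C\sqrt M\,I$. Since $F^{ij}(I)$ is positive definite, (3) then gives $D^2u\ge-C\sqrt M\,I$. Hence $M\le C\sqrt M$. ∎

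## 6. Proof of Theorem 2

We use the following standard estimate [LT, LZ]. Let $\tilde F$ be concave and uniformly elliptic on all symmetric matrices, with $\tilde F(0)=0$. There are $\alpha\in(0,1)$ and $C$, depending only on $\tilde F$ and $\Omega$, such that smooth solutions of $\tilde F(D^2v)=f$, $v_\nu=g$ satisfy
$$\|v\|_{C^{2,\alpha}(\overline\Omega)}\le C\big(\|v\|_{C^0}+\|f\|_{C^\alpha}+\|g\|_{C^{1,\alpha}}\big).$$

Suppose that $f>0$. By Proposition 10, $D^2u$ lies in a fixed compact subset of $\Gamma$. Let $\mathcal K\subset\Gamma$ be a compact neighbourhood of that set. The operator
$$\tilde F(Y)=\min_{X\in\mathcal K}F^{ij}(X)Y_{ij}$$
is concave and uniformly elliptic, and it equals $F$ on $\mathcal K$ by (2). Fix $x_0\in\Omega$, and apply the estimate to $v=u-u(x_0)$ with $g=\varphi-au$. Together with Schauder theory, this gives
$$|au|+\|u-u(x_0)\|_{C^j(\overline\Omega)}\le C_j\qquad\text{for every }j. \tag{15}$$
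The constants $C_j$ involve higher norms of the data. They depend on $a$ only through $\bar a$ and $\theta$.

**(i)** For $t\in[0,1]$, consider (1) with the data
$$f_t=tf+(1-t)F(D^2\rho),\qquad \varphi_t=t\varphi+(1-t).$$
At $t=0$, the function $\rho$ is a solution. Since $a>0$, the linearized Robin problem is invertible in Hölder spaces [GT, Theorem 6.31]. So the set of $t$ with an admissible $C^{2,\alpha}$ solution is open. Such solutions are smooth by Schauder theory. The set is closed by (15), because the Hessians stay in a compact subset of $\Gamma$. This proves existence. Uniqueness follows from Lemma 4.

**(ii)** Let $u_a$ be the solution from (i) for $0<a\le1$. We may take $\bar a=1$ and $\theta=\min(1,\kappa_0)$, so (15) is uniform in $a$. Along a sequence $a\to0$, the functions $u_a-u_a(x_0)$ converge smoothly to an admissible function $u$, and $au_a$ converges to a constant $-\lambda$. Then $F(D^2u)=f$ and $u_\nu=\varphi+\lambda$.

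Suppose that $(u_1,\lambda_1)$ and $(u_2,\lambda_2)$ are solutions with $\lambda_1\le\lambda_2$. Then $u_1-u_2$ solves a linear elliptic equation without lower order terms, and $(u_1-u_2)_\nu\le0$. By the strong maximum principle and Hopf's lemma, $u_1-u_2$ is constant. Hence $\lambda_1=\lambda_2$.

**(iii)** Let $u_\varepsilon$ solve (1) with right side $f+\varepsilon$. The estimates of Sections 2–4 do not depend on $\min f$. So $u_\varepsilon$ is bounded in $C^{1,\alpha}(\overline\Omega)$ for every $\alpha<1$. A subsequence converges in $C^1(\overline\Omega)$. The limit lies in all these spaces, and it is a viscosity solution by the usual stability argument.

By Lemma 4, every viscosity solution is within $C\varepsilon/a$ of $u_\varepsilon$. This proves uniqueness. ∎

## 7. Proof of Theorem 3

We use a Pogorelov-type function, due to Błocki [B] when $k=n$. A counterexample for the real Robin problem is given in [Ly].

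Write $z=(z',z'')\in\mathbb C^{n-k+1}\times\mathbb C^{k-1}$ and put
$$\beta=2-\tfrac2k,\qquad u=(1+|z'|^2)\,|z''|^\beta.$$
This function is $C^1$, but it is not $C^2$ along $\{z''=0\}$.

**The equation.** Where $z''\ne0$, the complex Hessian of $\log u$ is nonnegative, with kernel spanned by $(0,z'')$. The form $\partial\log u$ does not vanish on this vector. So $u$ is strictly plurisubharmonic there.

Consider the sum of the principal $k\times k$ minors of $(u_{i\bar j})$ that use exactly $q$ indices from $z'$. Necessarily $q\ge1$. This sum is unitarily invariant in $z''$, and homogeneous in $z''$ of degree $k\beta-2(k-q)=2q-2$. Hence
$$\sigma_k(u_{i\bar j})=\sum_{q=1}^kc_q(z')\,|z''|^{2q-2}=:f,$$
with smooth $c_q>0$. So $f$ is smooth and positive on $\mathbb C^n$.

At a point with $z''=0$, no $C^2$ function touches $u$ from above. A function touching from below has nonpositive complex Hessian on an $(n-k+1)$-dimensional subspace. It is therefore not $k$-admissible there, since every vector in $\Gamma_k$ has at least $k$ positive entries. Thus $u$ solves $\sigma_k^{1/k}=f^{1/k}$ in the viscosity sense.

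**The domain.** Let $t=|z''|$. On a hypersurface $\{|z'|=g(t)\}$, put $p=g'(t)/t$. For $t>0$, the condition $u_\nu+au=0$ reads
$$\beta p=\frac{2g}{1+g^2}+a\sqrt{1+t^2p^2}.$$
Near $(t^2,g,p)=(0,0,a/\beta)$, this determines $p$ as a smooth function of $(t^2,g)$. Since $p=2\,dg/d(t^2)$, it is a regular ordinary differential equation in the variable $t^2$.

For small $\varepsilon>0$, solve it with $g(0)=\varepsilon^3$. On $\{|z|<2\varepsilon^2\}$, define
$$\rho_1=\frac{|z'|^2-g(|z''|)^2}{2\varepsilon^3},\qquad \rho_2=\frac{|z|^2-\varepsilon^4}{2\varepsilon^2}.$$
As $\varepsilon\to0$, we have $g=\varepsilon^3(1+o(1))$, $D_{z''}g=O(\varepsilon^2)$ and $D^2_{z''}g=(a/\beta)I+o(1)$. Hence
$$D^2\rho_1=\operatorname{diag}\big(\varepsilon^{-3}I,\ -(a/\beta)I+o(1)\big).$$
Since $n-k+1\ge k$, the function $\rho_1$ is $k$-admissible for small $\varepsilon$. So is $\rho_2$. Each $D\rho_i$ has length $1+o(1)$ on $\{\rho_i=0\}$, and $D\rho_1\cdot D\rho_2=o(1)$ where both functions vanish.

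Let $\tilde\rho$ be a regularized maximum of $\rho_1$ and $\rho_2$, with a sufficiently small regularization parameter. Let $\Omega$ be the component of $\{\tilde\rho<0\}$ containing $0$. At each point there is $\mu\in[0,1]$ with
$$D\tilde\rho=\mu D\rho_1+(1-\mu)D\rho_2,\qquad D^2\tilde\rho\ge\mu D^2\rho_1+(1-\mu)D^2\rho_2.$$
On $\partial\Omega$ we have $|D\tilde\rho|\ge(1-o(1))\max(\mu,1-\mu)$. So $\Omega$ is smooth and strictly $(k-1)$-pseudoconvex, and $\kappa_0\ge-a/\beta-o(1)$. Since $b<\beta$, this gives $a+b\kappa_0>0$ for small $\varepsilon$.

**Conclusion.** Put $\varphi=u_\nu+au$ on $\partial\Omega$. It vanishes identically near $\{z''=0\}$, so it is smooth. By Lemma 4, any $k$-admissible solution in $C^2(\overline\Omega)$ with data $f,\varphi$ would equal $u$. But $u$ is not $C^2$. ∎

Two questions are not settled here. One is the optimal constant for a fixed $k$, which in the setting of Theorem 3 lies between $2-2/k$ and $2$. The other is whether the degenerate solutions in Theorem 2(iii) are always $C^{1,1}$.
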